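# Nodal curves, one point at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ran attached to a family $X/B$ of nodal curves a tower of blowups $W^r(X/B)$. He showed that they commute with base change and map to the relative Hilbert scheme by explicit equations. We give a short proof, which follows two generators of an ideal as points are added one at a time and needs no information on the local structure of the Hilbert scheme. We then deduce the identification of $W^r$ with the flag Hilbert scheme, and the relative multiple-point formula.

&nbsp;

On a smooth curve, one adds a point to a finite subscheme by multiplying its local equation by a linear factor. At a node an ideal may need two generators, and this addition is not always defined. Ran [R1] overcame the difficulty, for a family $X/B$ of nodal curves, by blowing up at each stage the locus where the new point meets the old subscheme. His main theorem [R1, Theorem 2.1] describes the resulting spaces $W^r(X/B)$. Its principal application is a multiple-point formula for maps from $X$ to a smooth variety [R1, Theorem 3.2].

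The proof in [R1] classifies the ideals of finite colength at a node, computes their deformations over Artin rings, and compares the answer with charts of the blowups. The later treatments [R2, R3] rest on the same local analysis. The multiple-point formula uses, in addition, a calculus of finite differences.

All of this can be avoided. The union of a finite flat family and a section is flat as soon as they meet in a Cartier divisor, and this gives the map to the Hilbert scheme. For the rest, we observe that the ideals which occur have generators $F,G$ satisfying

$$xG=uF,\qquad yF=vG,\qquad uv=xy,$$

with $u,v$ functions on the parameter space. This is trivial for the empty subscheme, and a short calculation shows that it survives the addition of a point. That one calculation yields both base change and the explicit equations.

The ingredients have precedents. The relations above occur in [R1, §1] as conditions for a deformation to be flat. Formulae equivalent to our Lemma 1.2, and a flatness statement like that in Lemma 1.3, are derived from that deformation theory in [R2, Theorem 5]. Our contribution is to run the induction directly from the empty subscheme, so that the classification and the deformation theory drop out. The two-chart model in Lemma 1.3 is familiar from Knudsen's stabilization [Kn] and from work on torsion-free sheaves [J, EP]. The exact sequence of Lemma 1.1 and the description of nested subschemes by $\mathbb P(I)$ are standard for surfaces [ES]. Treating multiple points by iteration and by Hilbert schemes goes back to Kleiman [K1, K2]. No result of these papers is assumed.

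Three elementary lemmas are proved in §1, and the main theorem follows in §2. In §3 we derive the multiple-point formula, using general intersection theory from [F].

## 1. Adding a point at a node

Schemes are separated and of finite type over $\mathbb C$. A *family of nodal curves* is a flat morphism $X\to B$ whose fibres are curves with at most nodes. The base is arbitrary unless we say otherwise. We write $X_T=T\times_BX$. A morphism $T\to\mathrm{Hilb}_n(X/B)$ is the same thing as a closed subscheme of $X_T$ that is finite and flat of degree $n$ over $T$.

Every node has an analytic neighbourhood $U$, called a *chart*, that is an open subset of $\{xy=t\}$, where $t$ is a local function on $B$. We make local calculations in charts. This is harmless, since analytification is faithfully flat on local rings and commutes with blowing up.

A Zariski open set is called *dense* if it is schematically dense, that is, if the ideal of its complement locally contains a nonzerodivisor. Density is preserved by flat pullback. In a flat family with reduced fibres, an open set that is dense in each fibre is dense.

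Throughout this section $Z\subset X_T$ is finite and flat of degree $n$ over $T$, with ideal $I$.

**Lemma 1.1.** *Let $\sigma$ be a section of $X_T/T$ such that $D=\sigma^{-1}(Z)$ is a Cartier divisor, possibly empty. Then the scheme-theoretic union $Z'=Z\cup\sigma(T)$ is finite and flat of degree $n+1$, and there is an exact sequence*

$$0\to\sigma_*\mathcal O_T(-D)\to\mathcal O_{Z'}\to\mathcal O_Z\to0. \tag{1.1}$$

*Proof.* Evaluation along $\sigma$ maps $I$ onto the ideal of $D$, and its kernel is the ideal of $Z'$. This gives (1.1). The union is finite over $T$, and the outer terms are locally free over $T$ of ranks $1$ and $n$. ∎

A *presentation* of $Z$ on a chart $U$ is a quadruple $(F,G;u,v)$, where $F,G$ generate $I$ on $U_T$, where $u,v$ are functions on $T$, and

$$xG=uF,\qquad yF=vG,\qquad uv=t. \tag{1.2}$$

Call $Z$ *standard* if it has a presentation near each node of $X_T/T$, after shrinking $U$ and $T$. This property is preserved by pullback in $T$. The empty subscheme is standard, with presentation $(1,y;t,1)$.

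**Lemma 1.2.** *In Lemma 1.1, if $Z$ is standard then so is $Z'$. More precisely, let $(F,G;u,v)$ present $Z$ on $U$, and let $\sigma=(\xi,\eta)$ take values in $U$. Then, locally on $T$, there is a function $s$ for which one of the following holds.*

*(a) $F(\sigma)$ is an equation of $D$, we have $u=\xi s$, and $Z'$ has the presentation*
$$\big((x-\xi)F,\ sF-G;\ s,\ \xi v\big).$$

*(b) $G(\sigma)$ is an equation of $D$, we have $v=\eta s$, and $Z'$ has the presentation*
$$\big(F-sG,\ (\eta-y)G;\ \eta u,\ s\big).$$

*Proof.* Nothing changes at a node away from $\sigma$, so it suffices to prove the precise statement. The ideal $(F(\sigma),G(\sigma))$ of $D$ is invertible. Locally, therefore, one of these two functions generates it and is a nonzerodivisor.

Suppose it is $F(\sigma)$, and write $G(\sigma)=sF(\sigma)$. Evaluating (1.2) along $\sigma$ and cancelling $F(\sigma)$ gives
$$u=\xi s,\qquad \eta=vs.$$
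Put $F'=(x-\xi)F$ and $G'=sF-G$. Then $I=(F,G')$ and $G'$ vanishes on $\sigma$. A multiple $aF$ vanishes on $\sigma$ exactly when $a\in(x-\xi,y-\eta)$. Since $(\eta-y)F=vG'$, the ideal of $Z'$ is $(F',G')$. Finally,
$$xG'=(xs-u)F=sF',\qquad yF'=\xi(\eta-y)F=\xi vG',\qquad s\cdot\xi v=t.$$
This is (a). For (b), interchange $x,\xi,F,u$ with $y,\eta,G,v$, and change the sign of both new generators. ∎

Write $\mathbb P(I)=\operatorname{Proj}\operatorname{Sym}I$.

**Lemma 1.3.** *Suppose that $Z$ is standard and misses the nodes over a dense open set $T^0\subset T$. Then $\mathrm{Bl}_ZX_T=\mathbb P(I)$. This scheme is a family of nodal curves over $T$, and over $T^0$ it equals $X_{T^0}$.*

*Proof.* On the smooth locus of $X_T/T$, the finite flat subscheme $Z$ is a Cartier divisor. So both schemes equal $X_T$ on that locus, and also over $T^0$. Near a node, (1.2) gives closed embeddings
$$\mathrm{Bl}_ZX_T\ \subset\ \mathbb P(I)\ \subset\ P:=\{x\beta=u\alpha,\ y\alpha=v\beta\}\ \subset\ U_T\times\mathbb P^1_{[\alpha:\beta]}.$$
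Where $\alpha=1$ we eliminate $y=v\beta$, and $P$ becomes an open piece of the hypersurface $x\beta=u$ in $T\times\mathbb A^2$. Where $\beta=1$ it is likewise a piece of $y\alpha=v$. Thus $P/T$ is flat with nodal fibres, and its part over $T^0$ is dense. It now suffices to show that $P=U_T$ over $T^0$, for then the closed subspace $\mathrm{Bl}_ZX_T$ of $P$ contains a dense open set.

A common zero of $x,y,u,v$ is a node, and on its fibre $xG=yF=0$. Neither $F$ nor $G$ can then be a unit there, so the node lies on $Z$. Hence there is no common zero over $T^0$. The two linear equations of $P$ therefore have there a matrix with determinant $xy-uv=0$ and, locally, a unit entry. So they define a section of $U_T\times\mathbb P^1\to U_T$. ∎

## 2. The parameter spaces

Start with $W^0=B$ and $\Gamma^1=\emptyset\subset X$. Given $W^{r-1}$ and $\Gamma^r\subset W^{r-1}\times_BX$, let
$$b_r:W^r=W^r(X/B)\longrightarrow W^{r-1}\times_BX$$
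be the blowup of $\Gamma^r$, with exceptional divisor $\Delta^r=b_r^{-1}(\Gamma^r)$. There is a natural map
$$w_r=(p_1,\dots,p_r):W^r\to X^r/B.$$
Let $\Gamma^{r+1}\subset W^r\times_BX$ be the union of the pullback of $\Gamma^r$ and the graph of $p_r$. Part (ii) below shows that these are the centres used in [R1]. Let $C^r\subset X^r/B$ be the open set of $r$-tuples of distinct smooth points of a fibre.

The explicit equations concern the case where $B$ is a variety and the general fibre is smooth, so that $t$ is a nonzerodivisor. Fix a chart $U$ at a node $p$. On the neighbourhood $N^r=w_r^{-1}(U^r/B)$ of $w_r^{-1}(p,\dots,p)$, write $p_j=(x_j,y_j)$. For $0\le i\le r$ put
$$\lambda_i=\lambda^r_i=\frac{t^i}{x_1\cdots x_r},\qquad P^r_i=\prod_{j\le i}(y-y_j)\prod_{j>i}(x-x_j)\in\mathcal O_{N^r}[x,y]/(xy-t).$$
In the notation of [R1], $\lambda_i=[y^i/\!/x^{r-i}]$ and $\lambda_i^{-1}=[x^{r-i}/\!/y^i]$.

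**Theorem 2.1 (Ran).** *Let $X/B$ be a family of nodal curves.*

*(i) $W^r/W^{r-1}$ is a family of nodal curves, and $w_r$ identifies a dense open set of $W^r$ with $C^r$. The formation of $W^r$ commutes with every base change. The scheme $\Gamma^r$ is the union of the graphs of $p_1,\dots,p_{r-1}$, each isomorphic to $W^{r-1}$. If $B$ is reduced, so are $W^r$ and $\Gamma^r$. If $B$ and the geometric generic fibre are irreducible, so is $W^r$, and these graphs are the $r-1$ components of $\Gamma^r$.*

*(ii) The natural map on $C^r$ extends to a morphism $J_r:W^r\to\mathrm{Hilb}_r(X/B)$, which classifies $\Gamma^{r+1}$.*

*Suppose moreover that $B$ is a variety and the general fibre is smooth.*

*(iii) For every partition $\{1,\dots,r\}=S\sqcup S'$ with $|S|=i$, we have $\lambda_i=\prod_Sy_j/\prod_{S'}x_j$. The open sets*
$$N^r_i=\{\lambda_i\text{ and }\lambda_{i-1}^{-1}\text{ are regular}\},\qquad 1\le i\le r,$$
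*cover $N^r$.*

*(iv) Where $\lambda_i$ is regular, $P^r_i$ is divisible by $x_{i+1}\cdots x_r$. Where $\lambda_i^{-1}$ is regular, $P^r_i$ is divisible by $y_1\cdots y_i$. Over $N^r_i$ the map $J_r$ is given by the ideal*
$$\Big(xy-t,\ \frac{P^r_{i-1}}{y_1\cdots y_{i-1}},\ \frac{P^r_i}{x_{i+1}\cdots x_r}\Big).$$

*(v) $N^{r+1}$ is covered by open sets on each of which, for some $i$, either*

- *(a) $\lambda^{r+1}_i$ is regular and $P^r_{i-1}(x_{r+1},y_{r+1})/(y_1\cdots y_{i-1})$ is an equation of $\Delta^{r+1}$, or*
- *(b) $(\lambda^{r+1}_i)^{-1}$ is regular and $P^r_i(x_{r+1},y_{r+1})/(x_{i+1}\cdots x_r)$ is an equation of $\Delta^{r+1}$.*

For generically smooth families, the condition on the generic fibre in (i) just says that the general curve is connected. This must be understood in [R1] too, since otherwise $X^2/B$ is already reducible.

*Proof of (i) and (ii).* We show by induction that $\Gamma^{r+1}$ is finite and flat of degree $r$ and standard, and that $w_r^{-1}(C^r)\cong C^r$ is dense in $W^r$. This is trivial for $r=0$. Assume it for $r-1$.

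Over $C^{r-1}$ the scheme $\Gamma^r$ misses the nodes. By Lemma 1.3,
$$W^r=\mathbb P(I_{\Gamma^r}) \tag{2.1}$$
is a family of nodal curves over $W^{r-1}$, and its part over $C^{r-1}$ is $C^{r-1}\times_BX$. This part is dense by flatness, and $C^r$ is fibrewise dense in it. Next, the graph of $p_r$ meets the pullback of $\Gamma^r$ in the Cartier divisor $\Delta^r$. So Lemmas 1.1 and 1.2 complete the induction, and (ii) follows.

By flatness, $\Gamma^r$ is the schematic closure of its part over $C^{r-1}$, which is the disjoint union of the graphs. The assertions about reducedness and components follow, because $C^r$ is dense in $W^r$ and smooth over $B$.

For base change, note that everything so far applies equally to the new family. Suppose that $W^{r-1}$ commutes with the base change. Then so does $\Gamma^r$, since two flat families that agree over a dense open set are equal. As $\Gamma^r$ is flat, its ideal commutes with base change as a module. By (2.1), so does $W^r$.

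*Proof of (iii)–(v).* By flatness $t$ is a nonzerodivisor on $N^r$ and on $N^r\times_BU$, so identities may be checked after inverting $t$. The first assertion of (iii) follows from $y_j=t/x_j$. Put
$$H_k=H^r_k=x^{-k}\prod_{j=1}^r(x-x_j).$$
Since $y-y_j=-y_j(x-x_j)/x$, we have
$$\frac{P^r_k}{y_1\cdots y_k}=(-1)^kH_k,\qquad \frac{P^r_k}{x_{k+1}\cdots x_r}=(-1)^k\lambda_kH_k. \tag{2.2}$$

We claim that near each $w\in N^r$ there is an $i$, with $1\le i\le r$, such that
$$(F,G;u,v)=(H_{i-1},\ \lambda_iH_i;\ \lambda_i,\ \lambda_{i-1}^{-1}) \tag{2.3}$$
is a presentation of $\Gamma^{r+1}$ on $U$, with $F,G$ polynomial in $x,y$. For $r=1$ this reads $(x-x_1,\,y_1-y;\,y_1,\,x_1)$.

For the inductive step, apply Lemma 1.2 with $(\xi,\eta)=(x_{r+1},y_{r+1})$. The new generators are again polynomials. We need only follow $F$ and $u$, because $G=uF/x$ and $v=t/u$. The two cases give
$$\begin{aligned}
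\text{(a)}\quad& s=\lambda^{r+1}_i, & F'&=(x-\xi)F=H^{r+1}_{i-1}, & u'&=s=\lambda^{r+1}_i;\\
\text{(b)}\quad& s=1/\lambda^{r+1}_i, & F'&=(1-\xi/x)F=H^{r+1}_i, & u'&=\eta u=\lambda^{r+1}_{i+1}.
\end{aligned}$$
This proves the claim. Since $u,v$ are regular, we obtain (iii). By (2.2), the two cases of the lemma are exactly the two cases of (v).

For (iv), put $A=\mathcal O_{N^r,w}[x,y]/(xy-t)$. For each $j$ let $K_j\subset A[1/t]$ be the $A$-module generated by $H_{j-1}$ and $\lambda_jH_j$. The identities
$$H_{k-1}=xH_k,\qquad \lambda_{k+1}H_{k+1}=y\lambda_kH_k$$
show that $K_j$ contains, for every $k$, at least one of $H_k$ and $\lambda_kH_k$. Hence it contains $\lambda_kH_k$ if $\lambda_k$ is regular at $w$, and it contains $H_k$ if $\lambda_k^{-1}$ is regular at $w$.

For the index $i$ of (2.3) we have $K_i\subset A$, so (2.2) gives both divisibility statements. If $w$ also lies in $N^r_j$, the same observation gives $K_j\subset K_i$ and $K_i\subset K_j$. Thus $K_j$ is the ideal of $\Gamma^{r+1}$ over all of $N^r_j$. ∎

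**Corollary 2.2.** *$W^r$ is the flag Hilbert scheme. That is, it represents chains $Z_1\subset\dots\subset Z_r\subset X_T$ with $Z_k$ finite and flat of degree $k$. The maps $p_k$ give the ordering of the support determined by the chain.*

*Proof.* Fix $Z_{r-1}$, with ideal $I$. A $T$-point of $\mathbb P(I)$ is a section $\sigma$ together with a quotient $I\to\sigma_*\mathcal L$, where $\mathcal L$ is invertible on $T$. The kernel defines a $Z_r$.

Conversely, given $Z_r$ with ideal $I'$, the module $I/I'$ is invertible over $T$. So $\mathcal O_{Z_r}$ acts on it through an algebra homomorphism to $\mathcal O_T$, that is, through a section $\sigma$. These constructions are mutually inverse. Now use (2.1) and induction. ∎

For a vector bundle $L$ on $X$, let $S^r(L)$ be the direct image on $W^r$ of $L\otimes\mathcal O_{\Gamma^{r+1}}$. Tensoring (1.1) with $L$ gives the following, where pullbacks to $W^r$ are understood.

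**Corollary 2.3.** *There is an exact sequence of vector bundles*
$$0\to p_r^*L(-\Delta^r)\to S^r(L)\to S^{r-1}(L)\to0.$$
*Hence $c(S^r(L))=\prod_{k=1}^rc\big(p_k^*L(-\Delta^k)\big)$.* ∎

## 3. The multiple-point formula

Let $B$ be irreducible, and let $f:X\to Y$ be a morphism to a smooth variety of dimension $m$. We work on $W=W^r$, which has pure dimension $\dim B+r$, and put $f_k=f\circ p_k$. Let $Z_1\subset\dots\subset Z_r$ be the universal chain. The $\Delta^k$ pull back to Cartier divisors on $W$ by flatness, and (1.1) gives
$$\mathcal L_k:=\ker(\mathcal O_{Z_k}\to\mathcal O_{Z_{k-1}})=\mathcal O_W(-\Delta^k).$$
Evaluation at $p_k$ restricts on $\mathcal L_k$ to the natural map $\mathcal O_W(-\Delta^k)\to\mathcal O_W$.

There are two maps $Z_k\to Y$: one is $f$, and the other is $f_1$ composed with the projection to $W$. Let $\mathcal J_k$ be the ideal of the subscheme on which they agree. Regard $\mathcal O_{Z_k}$ as a vector bundle on $W$, and let $M_k\subset W$ be the zero scheme of $\mathcal J_k\to\mathcal O_{Z_k}$. Thus $T\to W$ factors through $M_k$ exactly when the two maps agree on $(Z_k)_T$. We have
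$$W=M_1\supset M_2\supset\dots\supset M_r=:M_r(f).$$

Put $E_k=f_1^*T_Y\otimes\mathcal L_k$. Part (a) of the next lemma is the residual description of $M_k$ used in [R1].

**Lemma 3.1.** *Let $V\subset M_{k-1}$ be a closed subscheme, and let $R=V\cap M_k$.*

*(a) On $V$, the ideal of $(f_1,f_k)^{-1}(\Delta_Y)$ is the product of the ideals of $V\cap\Delta^k$ and $R$.*

*(b) If $V\subset\Delta^k$, then $f_1=f_k$ on $V$, and $R$ is the zero scheme of a section of $E_k|_V$.*

*Proof.* Over $V$ the two maps agree on $Z_{k-1}$. So the ideal $\mathcal J$ generated by $\mathcal J_k$ on $(Z_k)_V$ lies in the line subbundle $\mathcal L_k|_V$. By the definition of $M_k$ it equals $I_R\cdot\mathcal L_k|_V$. Evaluating at $p_k$ gives (a).

In case (b), evaluation at $p_k$ kills $\mathcal L_k|_V$, so $f_1=f_k$ on $V$. Since $\mathcal O_{Z_k}$ acts on $\mathcal L_k$ through this evaluation, $\mathcal L_k|_V$ is an ideal of square zero. The two maps agree modulo this ideal. They therefore differ by a homomorphism $f_1^*\Omega_Y|_V\to\mathcal L_k|_V$, whose image is $\mathcal J$. This is the required section. ∎

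We recall three facts from [F]. For a closed subscheme $R$ of a variety $V$ and a bundle $E$ of rank $m$, write
$$\rho(R,V,E)=\{c(E)\cap s(R,V)\}_{\dim V-m}\in A_*(R).$$

**(F1)** [F, Theorem 9.2]. Let $g=(g_1,g_2):V\to Y\times Y$. Suppose the ideal of $g^{-1}(\Delta_Y)$ is the product of those of a Cartier divisor $D$ and a subscheme $R$. Then $\rho(R,V,g_1^*T_Y(-D))$ pushes forward on $V$ to
$$\Big(g^*[\Delta_Y]-D\,\big\{c(g_1^*T_Y)/(1+D)\big\}_{m-1}\Big)\cap[V].$$

**(F2)** [F, Propositions 6.1 and 14.1]. If $R$ is the zero scheme of a section of $E$, then $\rho(R,V,E)$ pushes forward to $c_m(E)\cap[V]$.

**(F3)** [F, §§6.2, 6.5, 7.1]. For $e:O\to\mathbb A^m$, the rule $[V]\mapsto\rho(V\cap e^{-1}(0),V,\mathcal O^m)$ defines the refined Gysin map $e^!$ on cycle classes, and $(e')^!e^!=(e,e')^!$. Suppose $O$ is pure-dimensional and $e^{-1}(0)$ has codimension $m$. Then the coefficients of $e^![O]$ are the *intersection multiplicities*. They are positive and at most the lengths of $e^{-1}(0)$ along its components, with equality if $O$ is Cohen–Macaulay.

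As in [R1], set
$$\mu_k=(f_1,f_k)^*[\Delta_Y]-\Delta^k\Big\{\frac{c(f_1^*T_Y)}{1+\Delta^k}\Big\}_{m-1},\qquad m_r(f)=\mu_2\cdots\mu_r\cap[W].$$

**Theorem 3.2 (Ran).** *(i) The points of the scheme $M_r(f)$ are the points of $W^r$ whose associated subscheme is mapped by $f$ to a reduced point.*

*(ii) $M_r(f)$ is locally defined by $(r-1)m$ equations, so its components have dimension at least $d=\dim B+r-(r-1)m$. The class $m_r(f)$ is always supported on $M_r(f)$. If $\dim M_r(f)=d$, then*
$$[M_r(f)]=m_r(f)\quad\text{in }A_d(W^r),$$
*where components are counted with the intersection multiplicities of the local equations. If $B$ is Cohen–Macaulay, for instance smooth, this cycle is the fundamental cycle of the scheme $M_r(f)$.*

*Proof.* Part (i) holds by construction.

Let $w\in M_r$, and choose étale coordinates $\phi=(\phi_1,\dots,\phi_m)$ on $Y$ near $q=f_1(w)$. Their differences cut out $\Delta_Y$ near $(q,q)$. Since $Z_r$ is finite over $W$, the $m$ functions $\phi f-\phi f_1$ generate every $\mathcal J_k$ over some Zariski neighbourhood $O$ of $w$. After shrinking $O$, split $\mathcal O_{Z_r}$ as $\mathcal L_1\oplus\dots\oplus\mathcal L_r$ compatibly with the chain, and trivialize the summands. Then $\phi f-\phi f_1$ has components $e_1,\dots,e_r:O\to\mathbb A^m$, with $e_1=0$, and
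$$M_k\cap O=\{e_2=\dots=e_k=0\}. \tag{3.1}$$
This gives the number of equations.

Define classes $\alpha_k\in A_*(M_k)$, starting from $\alpha_1=[W]$. Choose a cycle $\sum n_V[V]$ representing $\alpha_{k-1}$, and put
$$\alpha_k=\sum n_V\,\rho(V\cap M_k,V,E_k).$$
Each class $\rho(V\cap M_k,V,E_k)$ pushes forward to $\mu_k\cap[V]$. If $V\not\subset\Delta^k$, this is Lemma 3.1(a) with (F1). If $V\subset\Delta^k$, it is Lemma 3.1(b) with (F2), because on such a $V$ we have $(f_1,f_k)^*[\Delta_Y]=c_m(f_1^*T_Y)$ and hence
$$\mu_k=\sum_{j=0}^m(-\Delta^k)^jc_{m-j}(f_1^*T_Y)=c_m(E_k).$$
Therefore $\alpha_r\in A_d(M_r)$ pushes forward to $m_r(f)$.

If $\dim M_r=d$, then $A_d(M_r)$ is free on the components of $M_r$, so the coefficients of $\alpha_r$ can be read on the open sets $O$. There the $E_k$ are trivial, and (3.1) and (F3) give
$$\alpha_r|_O=e_r^!\cdots e_2^![O]=(e_2,\dots,e_r)^![O].$$
So the coefficients are the intersection multiplicities. Finally, if $B$ is Cohen–Macaulay then so is $W$, being a tower of families of nodal curves over $B$. ∎

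**Remark 3.3.** No assumption is made on the dimensions of the $M_k$ for $k<r$. The multiplicities in $[M_r(f)]$ are left implicit in [R1], and intersection multiplicities are the right reading for a general base. Indeed, using lengths instead adds an effective cycle, by (F3). On a projective $W^r$, the formula with lengths can therefore hold only when the two readings agree.
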